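\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prte}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\PP}{\mathcal{P}}

\title{Stability at the injectivity threshold:\\
The Balan--Wang conjecture fails in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a matrix with $2n-1$ rows of norm at most one and $n$ columns. Balan and Wang conjectured that, if $A$ is real, one of its $n\times n$ submatrices has an exponentially small least singular value. Phase retrieval from the minimal number of measurements would then always be exponentially unstable. The statement makes sense over any local field, and this paper disproves it over every local field of positive characteristic. For all $n\leq N$, we construct an $N\times n$ matrix over $\Fp[[t]]$ whose $n\times n$ submatrices can all be inverted with a loss of at most $C(p)N^{1-1/(7\log p)}$ digits. In contrast, we show that over all non-archimedean local fields, random matrices and Reed--Solomon matrices lose a linear number of digits, as the conjecture predicts. The construction starts from a well-conditioned Reed--Solomon code over a purely inseparable extension. It brings this code down to the base field by modifying a small number of columns. The original conjecture over the real numbers remains open.
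\end{abstract}

\section{Introduction}

In phase retrieval, erasure decoding and sparse recovery, a dimension count tells how many measurements are needed to identify the signal. A generic measurement matrix attains this count. Identifiability, however, says nothing about the effect of a small error in the data. For the usual matrices, the worst-case amplification of the error at the threshold is exponential in the dimension.

Is this a defect of the usual matrices, or does it affect all of them? The conjecture of Balan and Wang~\cite{BW} asserts the latter.

\subsection{Square submatrices and inverse problems}\label{sec_problems}

Let $F$ be a local field, that is, $\mathbb{R}$, $\mathbb{C}$, a finite extension of $\mathbb{Q}_p$, or a field $\mathbb{F}_q((t))$ of Laurent series. For a vector or a matrix, $\|.\|$ is the largest absolute value of an entry. Given $A\in F^{N\times n}$ with $n\leq N$ and a set $S$ of rows, we write $A_S$ for the corresponding submatrix. We put
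\begin{equation}\label{def_omega}
\omega(A):=\min_{|S|=n}\ \min_{\|\theta\|=1}\|A_S\theta\|\ .
\end{equation}
This quantity governs the stability of three problems.

\medskip\noindent
$({\bf P_1})$: {\bf Phase retrieval}. Here $N=2n-1$, and each coordinate of $A\theta$ is observed up to its sign. The goal is to recover $\pm\theta$. Over $\mathbb{R}$, fewer rows never suffice~\cite{BCE}, and the Euclidean version of $\omega(A)$ is the lower Lipschitz constant of the measurement map~\cite{BW} (see also~\cite{BCMN}).

\noindent
$({\bf P_2})$: {\bf Erasure decoding}. One recovers $\theta$ from an arbitrary set of $n$ coordinates of $A\theta$. The condition $\omega(A)>0$ says that $A$ generates a maximum distance separable (MDS) code.

\noindent
$({\bf P_3})$: {\bf Sparse recovery}. Here $n=2k$, and one recovers a $k$-sparse vector $\xi\in F^N$ from $A^T\xi$.

\subsection{The conjecture over a local field}

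Consider the following assertion.

\medskip\noindent
${\bf BW}(F)$: {\it There exist $C>0$ and $0<\beta<1$ such that, for all $n\geq 1$ and all $A\in F^{(2n-1)\times n}$,}
\begin{equation}\label{eq_BW}
\omega(A)\leq C\beta^n\|A\|\ .
\end{equation}
Passing to Euclidean norms only changes both sides by powers of $n$. Hence ${\bf BW}(\mathbb{R})$ is the Balan--Wang conjecture~\cite{BW}, which is listed among the open problems of~\cite[Entry 10]{Rand}.

Local fields are a natural setting for this question, because what limits $\omega(A)$ is the compactness of the unit ball. Over a discretely valued field with an infinite residue field, a Vandermonde matrix has $\omega(A)=\|A\|=1$ for all $n$ and $N$. Over a local field, the $\binom{2n-1}{n}$ minors must all keep away from zero, although a bounded set offers only a constant number of choices at each scale.

\subsection{Our contribution and related work}

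Over $\mathbb{R}$, the published bounds that we know of and that hold for all matrices decay only polynomially in $n$~\cite{BW,LW}. Exponential decay has been proved for specific families. Rademacher and Shu~\cite{RS} obtained it for Gaussian matrices, and Shmalo~\cite{Sh} identified the rate $\omega(A)=4^{-n+o(n)}$. This was refined in~\cite{Ha} and extended to other distributions in~\cite{YWS,WHY}. For Fourier and Vandermonde matrices, we refer to~\cite{SU}. We are not aware of an earlier family with subexponential decay over any local field, nor of an earlier study of ${\bf BW}(F)$ for non-archimedean $F$.

Our findings are as follows.
\begin{enumerate}
\item {\bf Failure in positive characteristic}. The assertion ${\bf BW}(\mathbb{F}_q((t)))$ is false for every $q$, and it fails by a power of $n$ in the exponent. There are matrices with $\omega(A)\geq \exp(-Cn^{1-c})\|A\|$, where $c>0$ depends only on the characteristic.

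\item {\bf The usual evidence persists over these fields}. Over any non-archimedean local field, random matrices satisfy $\omega(A)=4^{-n+o(n)}$, which is exactly the real Gaussian rate. All generalized Reed--Solomon matrices satisfy (\ref{eq_BW}) as well. Such examples therefore do not predict the optimal behavior.

\item {\bf No uniform bound over $p$-adic fields}. If (\ref{eq_BW}) holds for the finite extensions of $\mathbb{Q}_p$, then its constants cannot be chosen as functions of the residue field alone.
\end{enumerate}
We do not decide ${\bf BW}(\mathbb{R})$, ${\bf BW}(\mathbb{C})$, or ${\bf BW}(F)$ for a fixed $p$-adic field.

Several ingredients of the proof have antecedents. Our matrices generate evaluation codes on a curve, in the manner of Goppa. The curve is an inseparable form of the additive group. Such forms were classified by Russell~\cite{Ru}, and the drop of the genus under inseparable extensions was studied by Tate~\cite{Ta}. Over the larger field, our codes resemble the twisted Reed--Solomon codes of Beelen, Puchinger and Rosenkilde~\cite{BPR}. These authors obtain MDS codes from the fact that a minor depends only on a few symmetric functions of the evaluation points, and we need a quantitative version of this idea. That additive subgroups produce many polynomials with the same leading coefficients was exploited in list decoding by Ben-Sasson, Kopparty and Radhakrishnan~\cite{BKR}.

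\subsection{Organization of the paper}

After the notation of Section~\ref{sec_notation}, Section~\ref{sec_main} states the main theorem and compares the different rates. Section~\ref{sec_lower} deals with lower bounds, and Section~\ref{sec_upper} with the non-asymptotic upper bound and its consequences. Open questions are discussed in Section~\ref{sec_discussion}. The lower bounds are proved in Section~\ref{sec_proof_lower}, and the construction is carried out in Section~\ref{sec_proof_upper}. It uses two general lemmas, which are proved in Section~\ref{sec_aux}.

\section{Notations and preliminaries}\label{sec_notation}

From now on, $F$ is a non-archimedean local field. Its ring of integers is $\OO$, $t$ is a uniformizer, and the residue field has cardinality $q$ and characteristic $p$. The valuation $v$ is normalized by $v(t)=1$, and $|a|=q^{-v(a)}$. When $F$ has characteristic $p$, we have $F=\mathbb{F}_q((t))$.

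We extend $v$ to an algebraic closure $\Fb$, whose ring of integers is $\Ob$. For a vector, a matrix or a polynomial, $v(.)$ is the smallest valuation of an entry or coefficient. Thus $\|.\|=q^{-v(.)}$. On matrices this is also the operator norm, so that
\begin{equation}\label{eq_inverse}
\omega(A)^{-1}=\max_{|S|=n}\|A_S^{-1}\|
\end{equation}
when all the $A_S$ are invertible.

The space of polynomials of degree less than $k$ in $\Fb[T]$ is written $\PP_k$. It is $\{0\}$ if $k\leq 0$. For positive integers $\nu$ and $k$, we set
\[
R(\nu,k):=\#\big\{e\in\{0,\ldots,p-1\}^{\nu}:\ e_1+\cdots+e_\nu\leq (p-1)k\big\}\ .
\]
Hoeffding's inequality~\cite{Ho}, applied to $\nu$ independent uniform digits, gives
\begin{equation}\label{eq_hoeffding}
R(\nu,k)\leq p^{\nu}\exp\big[-2\nu(1/2-k/\nu)^2\big]\qquad\text{for } k\leq \nu/2\ .
\end{equation}
The symbol $\log$ denotes the natural logarithm, and $C(p)$ is a constant that depends only on $p$.

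\section{Main results}\label{sec_main}

\subsection{Definitions}

\begin{defi}
The {\it loss} of a nonzero matrix $A\in F^{N\times n}$ and the {\it minimax loss} are
\[
\ell(A):=\log_q\frac{\|A\|}{\omega(A)}\ ,\qquad\qquad \ell_F^*[n,N]:=\min_{A}\ \ell(A)\ .
\]
\end{defi}
The loss is a nonnegative integer or $+\infty$. It counts the digits of precision that are lost when $\theta$ is computed from the least favorable set of $n$ measurements. The assertion ${\bf BW}(F)$ says that $\ell_F^*[n,2n-1]$ grows at least linearly in $n$.

\subsection{Results}

\begin{thrm}\label{thrm_main}
Assume that $F$ has characteristic $p$. For all $1\leq n\leq N$, there is an $N\times n$ matrix $A$ with entries in $\Fp[[t]]$ such that every $n\times n$ submatrix is invertible and satisfies
\begin{equation}\label{eq_main}
\|A_S^{-1}\|\leq q^{L_p(N)}\ ,\qquad\text{where}\quad L_p(N):=\Big\lfloor C(p)\,N^{1-\frac{1}{7\log p}}\Big\rfloor\ .
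\end{equation}
In particular, $\ell_F^*[n,N]\leq L_p(N)$, and ${\bf BW}(F)$ is false.
\end{thrm}

Table~\ref{tab1} places this bound next to those of Section~\ref{sec_lower}.

\begin{table}[h]
\caption{Loss of $(2n-1)\times n$ matrices over $\mathbb{F}_q((t))$.\label{tab1}}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
Matrix & Loss $\ell(A)$\\ \hline
Random & $(1+o(1))\,n\log_q 4$\\
Generalized Reed--Solomon & at least $n/(q+1)-1$\\
Theorem~\ref{thrm_main} & $O\big(n^{1-1/(7\log p)}\big)$\\
Arbitrary & at least $\log_q[(n+1)/(q+1)]$
\end{tabular}
\end{center}
\end{table}

The first two rows reflect different obstructions. A Reed--Solomon matrix is unstable because a fixed fraction of its nodes must lie close together. A random matrix is unstable because it has exponentially many nearly independent minors. We avoid the first obstruction by taking the nodes in a highly ramified extension of $F$, where they can be almost equidistant. We avoid the second by arranging that, up to scalar factors, the minors are the values of only $e^{o(N)}$ distinct polynomials in the random parameters.

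\section{Lower bounds on the loss}\label{sec_lower}

In this section, the characteristic of $F$ is arbitrary.

\begin{prte}{\bf [Arbitrary matrices]}\label{prte_packing}
For $2\leq n\leq N$, we have
\[
\ell_F^*[n,N]\geq \log_q\frac{N-n+2}{q+1}\ .
\]
\end{prte}

\begin{prte}{\bf [Reed--Solomon matrices]}\label{prte_RS}
Let $N=2n-1$. Let $u_1,\ldots,u_N\in F$ be distinct, and let $\lambda_1,\ldots,\lambda_N\in F$ be nonzero. If the columns of $A\in F^{N\times n}$ span the space $\{(\lambda_if(u_i))_{i\leq N}:\ f\in F[T],\ \deg f<n\}$, then
\[
\ell(A)\geq \frac{n}{q+1}-1\ .
\]
\end{prte}

\begin{prte}{\bf [Random matrices]}\label{prte_random}
If the entries of $A\in\OO^{(2n-1)\times n}$ are independent and Haar distributed on $\OO$, then $\ell(A)/n$ converges in probability to $\log_q4$.
\end{prte}

\begin{remark}{\bf [Comparison with the real case]}
Proposition~\ref{prte_packing} is a polynomial decay of $\omega(A)/\|A\|$, like the general bounds of~\cite{BW}. Proposition~\ref{prte_random} reads $\omega(A)=4^{-n+o(n)}$, whatever $q$ is. Its proof follows the second moment scheme used by Shmalo~\cite{Sh} for Gaussian matrices.
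\end{remark}

\section{Matrices with sublinear loss}\label{sec_upper}

\subsection{A non-asymptotic bound}

Theorem~\ref{thrm_main} is obtained by tuning the parameter $m$ in the next statement.

\begin{thrm}\label{thrm_general}
Assume that $F$ has characteristic $p$. Let $1\leq m\leq \nu$ and $h$ be integers with $p^h\geq (4m+2)p^m$. For any $1\leq n\leq p^\nu$, there is a $p^\nu\times n$ matrix $A$ with entries in $\Fp[[t]]$ such that, for all sets $S$ of $n$ rows, $A_S$ is invertible and
\begin{equation}\label{eq_general}
-v(A_S^{-1})\ \leq\ 2(m+1)p^{\nu-m}+2(m+1)p^m+2(h+1)R(\nu,h+1)\ .
\end{equation}
\end{thrm}

\begin{remark}{\bf [The three terms]}
The first term in (\ref{eq_general}) is the cost of Lagrange interpolation over the extension field. The second accounts for the columns that are chosen at random. The third comes from a union bound over the distinct minors.
\end{remark}

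\begin{remark}{\bf [Characteristic two]}
For $p=2$, one can replace (\ref{eq_hoeffding}) by $R(\nu,k)\leq 2^{\nu H(k/\nu)}$, where $H$ is the binary entropy. Since $H(0.225)<0.77$, the choice $m=\lceil 0.225\,\nu\rceil$ yields $\ell_F^*[n,N]=O(N^{7/9})$.
\end{remark}

\subsection{Consequences for inverse problems}

Stability for $({\bf P_2})$ is the inequality (\ref{eq_main}) itself. The other two problems are covered by the following result.

\begin{cor}\label{cor_problems}
Let $A$ be the matrix of Theorem~\ref{thrm_main}, and let $L=L_p(N)$.
\begin{enumerate}
\item If $N=2n-1$, then for all $\theta,\theta'\in F^n$,
\[
\max_{i\leq N}\ \min_{\pm}\big|(A\theta)_i\pm(A\theta')_i\big|\ \geq\ q^{-L}\min_{\pm}\|\theta\pm\theta'\|\ .
\]
\item If $n=2k$, then $\|A^T\xi-A^T\xi'\|\geq q^{-L}\|\xi-\xi'\|$ for all $k$-sparse $\xi,\xi'\in F^N$.
\end{enumerate}
\end{cor}

\subsection{Consequences in characteristic zero}

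\begin{cor}\label{cor_padic}
Let $F$ be a finite extension of $\mathbb{Q}_p$ whose ramification index exceeds $L_p(N)$. Then $\ell_F^*[n,N]\leq L_p(N)$ for all $n\leq N$.
\end{cor}

There are extensions of $\mathbb{Q}_p$ with any prescribed residue field and arbitrarily large ramification index. Hence no pair $(C,\beta)$ depending only on $q$ makes (\ref{eq_BW}) true for all $p$-adic fields with $q$ residues.

\section{Discussion}\label{sec_discussion}

Local compactness alone does not force exponential instability at the injectivity threshold. Packing arguments, volume comparisons and identities between minors are available over every local field. A proof of the real conjecture must therefore also use some property that $\mathbb{F}_q((t))$ lacks.

Our construction uses the characteristic twice. In Lemma~\ref{lemma_curve}, a curve with many residue classes of $F$-points becomes a line over $\Fb$. In Lemma~\ref{lemma_count}, the subsets of a finite additive group have few distinct symmetric functions. We know of no substitute for this combination over $\mathbb{R}$, $\mathbb{C}$ or $\mathbb{Q}_p$.

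In positive characteristic, the order of $\ell_F^*[n,2n-1]$ now lies between $\log n$ and $n^{1-c}$, and we have no reason to believe that our exponent is optimal. Moreover, some columns of our matrices are random. A deterministic construction would be of interest.

\section{Proofs of the lower bounds}\label{sec_proof_lower}

\subsection{Proof of Proposition~\ref{prte_packing}}

We may assume that $\|A\|=1$ and that $\ell=\ell(A)$ is finite. The vectors of $\OO^n$ annihilated by the first $n-2$ rows form a direct summand of rank two. Each of the other $N-n+2$ rows, say row $i$, annihilates a vector $\theta_i$ of norm one in this summand.

Suppose that $\theta_i$ and $\theta_j$ are proportional modulo $t^{\ell+1}$ for some $i\neq j$. Then $\|A_S\theta_i\|\leq q^{-\ell-1}$ for $S=\{1,\ldots,n-2,i,j\}$, which contradicts the definition of $\ell$. So the $\theta_i$ define distinct points of the projective line over $\OO/t^{\ell+1}$. This line has $(q+1)q^{\ell}$ points. \qed

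\subsection{Proof of Proposition~\ref{prte_RS}}

We may assume that $n\geq2$. Suppose that $Y=A\theta\neq0$ vanishes on a set of $n-1$ indices, and let $i,j$ be two other indices. Adding $i$ to this set and using (\ref{def_omega}), we get $|Y_j|\leq\|A\|\|\theta\|\leq q^{\ell(A)}|Y_i|$. By symmetry,
\begin{equation}\label{eq_circuit}
-\ell(A)\leq v(Y_i)-v(Y_j)\leq \ell(A)\ .
\end{equation}

Take a smallest disc containing more than $qN/(q+1)$ nodes. One of its $q$ maximal subdiscs, say $D$, contains more than $N/(q+1)$ nodes. By minimality, $D$ misses at least $N/(q+1)$ nodes. Pick $u_i\in D$ and $u_j\notin D$. Write $D=\{u:v(u-u_i)\geq a\}$ and $b=v(u_i-u_j)<a$. By the ultrametric inequality, the function
\[
\phi(u):=v(u_i-u)-v(u_j-u)
\]
is at least $a-b$ on $D$, and at most $a-b-1$ outside $D$.

Let $k=\lceil N/(q+1)\rceil-1$, so that $k\leq n-2$. Among the nodes other than $u_i$ and $u_j$, choose a set $I$ of $k$ nodes in $D$, a set $J$ of $k$ nodes outside $D$, and a set $K$ of $n-1-k$ further nodes. Apply (\ref{eq_circuit}) to the two polynomials of degree $n-1$ whose sets of roots are $I\cup K$ and $J\cup K$. Subtracting, we find
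\[
2\ell(A)\geq\sum_{u\in I}\phi(u)-\sum_{u\in J}\phi(u)\geq k\geq \frac{2n-1}{q+1}-1\ ,
\]
and the result follows. \qed

\subsection{Proof of Proposition~\ref{prte_random}}

With probability tending to one, $\|A\|=1$. Almost surely, each set $I$ of $n-1$ rows annihilates a vector $\theta_I$ of norm one, unique up to a unit. For a row $a$ outside $I$, the product $a\theta_I$ is Haar distributed on $\OO$. The columns of $A_S^{-1}$ have the form $\theta_I/(a\theta_I)$. Hence $\mathbb{P}[\omega(A)\leq q^{-s}]\leq n4^nq^{-s}$ for each integer $s\geq1$, which gives the upper bound on $\ell(A)$.

For the lower bound, fix $0<\varepsilon<1$ and put $s=\lfloor(1-\varepsilon)n\log_q4\rfloor$. Let $a$ be the last row, and let $I$ range over the $M=\binom{2n-2}{n-1}$ sets of $n-1$ other rows. The number $W$ of sets $I$ with $v(a\theta_I)\geq s$ has mean $Mq^{-s}$.

Consider two such sets with $j=|I'\setminus I|\geq1$. Let $\tau$ be the largest integer in $[0,s]$ such that $\theta_I$ and $\theta_{I'}$ are proportional modulo $t^\tau$. Given the first $2n-2$ rows, both sets are counted in $W$ with probability $q^{\tau-2s}$. If $\tau\geq i\geq1$, then the $j$ rows of $I'\setminus I$ annihilate $\theta_I$ modulo $t^i$, an event of probability $q^{-ij}$. Therefore
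\[
\mathbb{E}[q^\tau]\leq 1+\sum_{i=1}^sq^{i(1-j)}\leq 1+sq^{1-j}\ .
\]
Summing over pairs of sets, we obtain
\[
\frac{\mathrm{Var}(W)}{(\mathbb{E}W)^2}\leq\frac{q^s}{M}+\frac{sq}{M}\sum_{j\geq1}\binom{n-1}{j}^2q^{-j}\leq\frac{q^s+sq(1+q^{-1/2})^{2n-2}}{M}\ .
\]
The right-hand side tends to zero, since $M\geq4^{n-1}/(2n-1)$. By Chebyshev's inequality, $W>0$ with probability tending to one, and then $\omega(A)\leq q^{-s}$. \qed

\section{Construction and proofs of the upper bounds}\label{sec_proof_upper}

The valuation of $\mathbb{F}_q((t))$ restricts to that of $\Fp((t))$, so it suffices to prove Theorem~\ref{thrm_general} for $F=\Fp((t))$. Throughout the proof, we write
\[
d:=p^m\ ,\qquad\qquad \Phi:=(m+1)p^{\nu-m}\ .
\]

\subsection{The nodes}

The first lemma provides nodes in $\Fb$ that are almost equidistant, together with polynomials of low degree that map them into $\OO$.

\begin{lemma}\label{lemma_curve}
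There exist polynomials $x,y_1,\ldots,y_m\in\Fb[T]$ and an additive subgroup $U\subset\Ob$ of cardinality $p^\nu$ with the following properties.
\begin{enumerate}
\item[(i)] $\deg x=d$, $\deg y_j\leq d/p$, and $y_j^p=y_j+t^jx$ for $1\leq j\leq m$.
\item[(ii)] For $0\leq i<m$, the monomial $T^{p^i}$ is an $\Ob$-linear combination of $y_1,\ldots,y_m$. The monomial $T^d$ is an $\Ob$-linear combination of $x,y_1,\ldots,y_m$.
\item[(iii)] For all $u\in U$, the values $x(u),y_1(u),\ldots,y_m(u)$ belong to $\OO$.
\item[(iv)] $\sum_{u\in U\setminus\{0\}}v(u)\leq\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\gamma_1,\ldots,\gamma_m\in\Ob$ by
\[
\sum_{j=1}^m\gamma_jz^{j}=z\prod_{l=1}^{m-1}\big(z-t^{1/p^l}\big)\ .
\]
The roots have distinct valuations, so $v(\gamma_j)=\sum_{l=j}^{m-1}p^{-l}$. Raising the coefficients to the power $p^i$ and setting $z=t$, we get $\sum_j\gamma_j^{p^i}t^j=t\prod_{l=1}^{m-1}(t-t^{p^{i-l}})$. In particular,
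\begin{equation}\label{eq_gamma}
\sum_{j=1}^m\gamma_j^{p^i}t^j=0\quad\text{for }1\leq i<m\ ,\qquad\text{and}\qquad c:=\sum_{j=1}^m\gamma_j^{p^m}t^j\quad\text{satisfies } v(c)=m\ .
\end{equation}

Since the $\gamma_j$ have distinct valuations, their $\Fp$-span $\Gamma$ has $d$ elements. The Moore matrix $(\gamma_j^{p^i})_{0\leq i<m,\,1\leq j\leq m}$ is invertible. Otherwise, a nonzero additive polynomial of degree at most $d/p$ would vanish on $\Gamma$. We may thus define polynomials $y_j$ of degree at most $d/p$ by
\begin{equation}\label{eq_y}
\sum_{j=1}^m\gamma_j^{p^i}y_j=T^{p^i}\qquad\text{for }0\leq i<m\ .
\end{equation}
We also put $x:=c^{-1}\prod_{\gamma\in\Gamma}(T-\gamma)$.

\medskip\noindent
{\it Proof of (i) and (ii).} By (\ref{eq_y}), we have $y_j(\sum_la_l\gamma_l)=a_j$ for all $a\in\Fp^m$. The polynomial $y_j^p-y_j$ therefore vanishes on $\Gamma$. Its degree is at most $d$, so $y_j^p-y_j=\lambda_jx$ for some $\lambda_j\in\Fb$. Raising (\ref{eq_y}) to the power $p$ gives
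\begin{equation}\label{eq_y2}
\sum_{j=1}^m\gamma_j^{p^i}(y_j+\lambda_jx)=T^{p^i}\qquad\text{for }1\leq i\leq m\ .
\end{equation}
Comparing the coefficients of $T^d$, we see that $\sum_j\gamma_j^{p^i}\lambda_j$ equals $0$ for $1\leq i<m$, and equals $c$ for $i=m$. The matrix of this linear system is the entrywise $p$-th power of the Moore matrix, so it is invertible. By (\ref{eq_gamma}), its solution is $\lambda_j=t^j$. This proves (i). Property (ii) follows from (\ref{eq_y}) and from (\ref{eq_y2}) with $i=m$.

\medskip\noindent
{\it Proof of (iii).} For $a\in\Fp^m$ and $\xi\in\OO$, set
\[
\eta_j:=a_j-\sum_{i\geq0}(t^j\xi)^{p^i}\in\OO\ ,\qquad\qquad u=u(a,\xi):=\sum_{j=1}^m\gamma_j\eta_j\in\Ob\ .
\]
Then $\eta_j^p=\eta_j+t^j\xi$. By (\ref{eq_gamma}) and induction on $i$, we have $u^{p^i}=\sum_j\gamma_j^{p^i}\eta_j$ for $0\leq i<m$. Comparing with (\ref{eq_y}) yields $y_j(u)=\eta_j$, and then (i) yields $x(u)=\xi$.

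The additive map $(a,\xi)\mapsto u(a,\xi)$ is therefore injective. Let $\Xi$ be the set of polynomials in $\Fp[t]$ of degree less than $\nu-m$, and let $U$ be the image of $\Fp^m\times\Xi$. This group has $p^\nu$ elements and satisfies (iii).

\medskip\noindent
{\it Proof of (iv).} The valuation of a nonzero element $\sum_ja_j\gamma_j$ of $\Gamma$ is $v(\gamma_j)$, where $j$ is the largest index with $a_j\neq0$. Hence
\[
\sum_{\gamma\in\Gamma\setminus\{0\}}v(\gamma)=\sum_{j=1}^m(p^j-p^{j-1})\sum_{l=j}^{m-1}p^{-l}=\sum_{l=1}^{m-1}(1-p^{-l})\leq m\ .
\]
For $\xi\neq0$, the points $u(a,\xi)$, $a\in\Fp^m$, form a coset of $\Gamma$. By the definition of $x$, their product is $c\,\xi$, which has valuation $m+v(\xi)$. Finally, $\sum_{\xi\in\Xi\setminus\{0\}}v(\xi)\leq|\Xi|\sum_{i\geq1}p^{-i}\leq|\Xi|$. The sum in (iv) is thus at most $m+m(|\Xi|-1)+|\Xi|=\Phi$.
\end{proof}

\subsection{A basis with values in the base field}

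For $k\geq0$, let $B_k$ be the family of the $kd$ products
\[
x^iy_1^{e_1}\cdots y_m^{e_m}\ ,\qquad 0\leq i<k\ ,\quad 0\leq e_1,\ldots,e_m<p\ ,
\]
and let $B=\bigcup_kB_k$. By Lemma~\ref{lemma_curve}(iii), every member of $B$ maps $U$ into $\OO$.

\begin{lemma}\label{lemma_basis}
\begin{enumerate}
\item[(a)] We have $B_k\subset\PP_{(k+m)d}$.
\item[(b)] For $0\leq s<kd$, the monomial $T^s$ is an $\Ob$-linear combination of $B_{k+m}$.
\item[(c)] The family $B$ is a basis of $\Fb[T]$.
\item[(d)] Let $S\subset U$ have $n$ elements and let $f\in\PP_n$. Then all the coordinates of $f$ in the basis $B$ have valuation at least $\min_{u\in S}v(f(u))-\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the degrees in Lemma~\ref{lemma_curve}(i).

For (b), write $s=s_md+\sum_{i<m}s_ip^i$, with $s_m<k$ and $0\leq s_i<p$ for $i<m$. Give weight $1$ to $x$ and weight $1/p$ to each $y_j$. By Lemma~\ref{lemma_curve}(ii), $T^s$ is an $\Ob$-linear combination of monomials in $x,y_1,\ldots,y_m$ of weight less than $k+m$. The substitution $y_j^p\mapsto y_j+t^jx$ has integral coefficients, does not increase the weight, and lowers the total degree in the $y_j$. After finitely many substitutions, only members of $B_{k+m}$ remain.

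By (b), the $d$ products $y_1^{e_1}\cdots y_m^{e_m}$ generate $\Fb[T]$ as a module over $\Fb[x]$. This module is free of rank $\deg x=d$, so they form a basis of it. This gives (c).

For (d), we use Lagrange's formula
\[
f=\sum_{u\in S}f(u)\prod_{u'\in S\setminus\{u\}}\frac{T-u'}{u-u'}\ .
\]
The numerators have coefficients in $\Ob$. For fixed $u$, the differences $u-u'$ are distinct nonzero elements of $U\subset\Ob$. By Lemma~\ref{lemma_curve}(iv), their product has valuation at most $\Phi$. Hence $v(f)\geq\min_{u\in S}v(f(u))-\Phi$. By (b), the coordinates of $f$ in $B$ have valuation at least $v(f)$.
\end{proof}

\subsection{Definition of the matrix}

Let us set
\[
k_0:=\max(\lfloor n/d\rfloor-m,\,0)\ ,\qquad k_1:=\lceil n/d\rceil+m\ ,\qquad r:=n-k_0d\ ,\qquad g:=(2m+1)d\ .
\]
Then $1\leq r\leq(m+1)d$. We write $B^-:=B_{k_0}$ and $B^+:=B_{k_1}\setminus B_{k_0}$, and we call $E$ the $\Fb$-span of $B^-$. Parts (a) and (b) of Lemma~\ref{lemma_basis} give
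\begin{equation}\label{eq_sandwich}
\PP_{n-g}\ \subset\ E\ \subset\ \PP_n\ \subset\ \mathrm{span}(B^-\cup B^+)\ \subset\ \PP_{n+g}\ .
\end{equation}
The quotient $\PP_n/E$ has dimension $r$.

\begin{defi}{\bf [Matrix $A(Z)$]}
Given $Z=(Z_1,\ldots,Z_r)$ with $Z_i\in\OO^{B^+}$, put $w_i:=\sum_{b\in B^+}Z_{i,b}\,b$. The matrix $A(Z)$ has its rows indexed by $U$. Its $n$ columns are the evaluations on $U$ of the members of $B^-$ and of $w_1,\ldots,w_r$.
\end{defi}

All the entries of $A(Z)$ lie in $\OO=\Fp[[t]]$. For $S\subset U$ with $|S|=n$, we regard
\[
D_S(Z):=\det A(Z)_S
\]
as a polynomial in the entries of $Z$. It has coefficients in $\OO$ and is linear in each of $Z_1,\ldots,Z_r$. The {\it signature} of $S$ is the truncated polynomial
\[
\sigma(S):=\prod_{u\in S}(1-uz)\ \bmod z^{2g}\ .
\]

\begin{lemma}\label{lemma_minor}
Each polynomial $D_S$ is nonzero. If $\sigma(S)=\sigma(S')$, then $D_{S'}$ is a scalar multiple of $D_S$.
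\end{lemma}

\begin{proof}
Let $P_S=\prod_{u\in S}(T-u)$. For a polynomial $f$, let $\rho_S(f)\in\PP_n/E$ be the class of the remainder of $f$ modulo $P_S$. Evaluation on $S$ is an isomorphism from $\PP_n$ onto $\Fb^S$, and $f$ takes the same values on $S$ as its remainder. Since $B^-$ is a basis of $E\subset\PP_n$, we get
\[
D_S(Z)=\kappa_S\det\big[\rho_S(w_1),\ldots,\rho_S(w_r)\big]\ .
\]
Here the determinant is taken in a fixed basis of $\PP_n/E$, and $\kappa_S\neq0$ does not depend on $Z$. By (\ref{eq_sandwich}), the vectors $\rho_S(b)$, $b\in B^+$, span $\PP_n/E$. Hence $D_S\neq0$.

Suppose that $\sigma(S)=\sigma(S')$. Then $P_S-P_{S'}\in\PP_{n-2g+1}$. Take $f\in\PP_{n+g}$ and write $f=QP_S+f_1$, with $Q\in\PP_g$ and $f_1\in\PP_n$. We have
\[
f=QP_{S'}+f_1+Q(P_S-P_{S'})\ ,\qquad\text{where}\quad Q(P_S-P_{S'})\in\PP_{n-g}\subset E\ .
\]
Thus $\rho_S$ and $\rho_{S'}$ agree on $\PP_{n+g}$, which contains $B^+$.
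\end{proof}

\subsection{Proof of Theorem~\ref{thrm_general}}

\noindent
{\bf STEP 1: Choice of $Z$.} Recall that $v(D_S)$ is the smallest valuation of a coefficient of $D_S$. Put
\[
\delta_S(Z):=v\big(D_S(Z)\big)-v(D_S)\ .
\]
By Lemma~\ref{lemma_minor}, the function $\delta_S$ depends only on the signature of $S$. Since $2g\leq p^h$, Lemma~\ref{lemma_count} shows that there are at most $M:=p^{(h+1)R(\nu,h+1)}$ signatures.

Draw the entries of $Z$ independently from the Haar measure on $\OO$. By Lemma~\ref{lemma_small}, the sum of $p^{\delta_S(Z)/2}$ over one representative $S$ of each signature has expectation at most $2^rM$. We fix a value of $Z$ for which this sum is at most $2^rM$. Then, for all $S$,
\begin{equation}\label{eq_delta}
\delta_S(Z)\ \leq\ \Delta:=2(m+1)d+2(h+1)R(\nu,h+1)\ .
\end{equation}
In particular, all the $n\times n$ submatrices of $A:=A(Z)$ are invertible.

\medskip\noindent
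{\bf STEP 2: The last $r$ coordinates.} Fix $S$ and $Y\in\OO^S$. Write $A_S^{-1}Y=(\theta^-,\theta^+)$, where $\theta^-$ is indexed by $B^-$ and $\theta^+\in F^r$. Let $f\in\PP_n$ be the polynomial that interpolates $Y$ on $S$. By (\ref{eq_sandwich}) and Lemma~\ref{lemma_basis}(d),
\[
f=f^-+\sum_{b\in B^+}\zeta_b\,b\ ,\qquad\text{with } f^-\in E\ \text{ and }\ v(\zeta)\geq-\Phi\ .
\]
We apply Cramer's rule over $\Fb$. The evaluation of $f^-$ on $S$ is a combination of the columns indexed by $B^-$, so it does not contribute to the determinant. Therefore
\[
\theta_i^+\,D_S(Z)=D_S(Z_1,\ldots,Z_{i-1},\zeta,Z_{i+1},\ldots,Z_r)\ .
\]
By multilinearity, the right-hand side has valuation at least $v(D_S)-\Phi$. Together with (\ref{eq_delta}), this gives $v(\theta^+)\geq-\Phi-\Delta$.

\medskip\noindent
{\bf STEP 3: The other coordinates.} The polynomial $f_0:=\sum_{b\in B^-}\theta_b^-\,b$ belongs to $\PP_n$. At $u\in S$, it takes the value $Y_u-\sum_i\theta_i^+w_i(u)$, whose valuation is at least $-\Phi-\Delta$. A second use of Lemma~\ref{lemma_basis}(d) gives $v(\theta^-)\geq-2\Phi-\Delta$.

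Letting $Y$ run over the standard basis vectors, we conclude that $-v(A_S^{-1})\leq2\Phi+\Delta$. This is (\ref{eq_general}). \qed

\subsection{Proof of Theorem~\ref{thrm_main}}

Let $\nu\geq1$ be the smallest integer with $p^\nu\geq N$. We apply Theorem~\ref{thrm_general} and keep any $N$ of the rows. Set $\alpha=0.15/\log p$, so that $\alpha<0.217$. Take $m=\lceil\alpha\nu\rceil$ and $h=m+\lceil\log_p(4m+2)\rceil$.

We have $h+1=\alpha\nu+O(\log(\nu+1))$. Hence $(h+1)/\nu\leq0.22$ as soon as $\nu$ exceeds an absolute constant. For such $\nu$, the bound (\ref{eq_hoeffding}) and the inequality $2(0.28)^2>0.15$ give
\[
R(\nu,h+1)\leq p^\nu e^{-0.15\nu}=p^{(1-\alpha)\nu}\ .
\]
The right-hand side of (\ref{eq_general}) is then at most a constant depending on $p$ times $\nu p^{(1-\alpha)\nu}$. Since $p^\nu\leq pN$ and $\alpha>1/(7\log p)$, this is at most $C(p)N^{1-1/(7\log p)}$. The finitely many remaining values of $\nu$ are handled by enlarging $C(p)$. As $v(A_S^{-1})$ is an integer, (\ref{eq_main}) follows.

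Since $\|A\|\leq1$, the identity (\ref{eq_inverse}) gives $\ell(A)\leq L_p(N)$. For $N=2n-1$, this is $o(n)$, which is incompatible with (\ref{eq_BW}). \qed

\subsection{Proofs of Corollaries~\ref{cor_problems} and~\ref{cor_padic}}

\begin{proof}[Proof of Corollary~\ref{cor_problems}]
For each of the $2n-1$ rows, choose a sign that attains the inner minimum. Some sign $\epsilon$ is chosen on a set $S$ of $n$ rows. The left-hand side in the first claim is then at least $\|A_S(\theta+\epsilon\theta')\|\geq q^{-L}\|\theta+\epsilon\theta'\|$.

For the second claim, the vector $\xi-\xi'$ is supported in a set $S$ of size $n$, and $\|(A_S^T)^{-1}\|=\|A_S^{-1}\|\leq q^L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_padic}]
Let $L=L_p(N)$, and call $\pi$ the uniformizer of $F$. By assumption, $p=0$ in $\OO/\pi^{L+1}$. Hence $t\mapsto\pi$ defines a ring homomorphism $\Fp[[t]]\to\OO/\pi^{L+1}$.

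Let $A$ be the matrix of Theorem~\ref{thrm_main}, and let $A'\in\OO^{N\times n}$ be a lift of its image. For each $S$, the matrix $t^LA_S^{-1}$ has entries in $\Fp[[t]]$. If $W$ is a lift of its image, then $A'_SW=\pi^L(I_n+\pi W')$ for some integral matrix $W'$. The matrix $I_n+\pi W'$ is invertible over $\OO$. So $A'_S$ is invertible and its inverse has valuation at least $-L$. Thus $\ell(A')\leq L$.
\end{proof}

\section{Counting and deviation inequalities}\label{sec_aux}

The first lemma replaces the $2^{|U|}$ subsets of $U$ by a much smaller number of classes. Its proof combines Teichm\"uller lifts with digit sums, a device familiar from Ax's work on $p$-divisibility~\cite{Ax}.

\begin{lemma}[Symmetric functions on an additive group]\label{lemma_count}
Let $U$ be an additive subgroup of cardinality $p^\nu$ in a field of characteristic $p$, and let $h\geq1$. As $S$ ranges over the subsets of $U$, the polynomial $\prod_{u\in S}(1-uz)$ takes at most $p^{(h+1)R(\nu,h+1)}$ values modulo $z^{p^h}$.
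\end{lemma}

\begin{proof}
Fix an $\Fp$-basis $\beta_1,\ldots,\beta_\nu$ of $U$. For $u\in U$, let $\tau_i(u)\in\mathbb{Z}_p$ be the Teichm\"uller lift of its $i$-th coordinate, so that $\tau_i(u)^p=\tau_i(u)$. For a vector $f$ of $\nu$ nonnegative integers, define
\[
\mu_f(S):=\sum_{u\in S}\prod_{i=1}^\nu\tau_i(u)^{f_i}\in\mathbb{Z}_p\ ,
\]
with the convention $0^0=1$. Suppose that
\begin{equation}\label{eq_moments}
\mu_e(S)\equiv\mu_e(S')\pmod{p^{h+1}}
\end{equation}
for all the vectors $e$ counted by $R(\nu,h+1)$. It suffices to show that $S$ and $S'$ then give the same polynomial modulo $z^{p^h}$.

Introduce the linear forms $\Lambda_u=\sum_i\tau_i(u)X_i\in\mathbb{Z}_p[X_1,\ldots,X_\nu]$. For $1\leq j<p^h$, put
\[
\Psi_j:=\sum_{u\in S}\Lambda_u^j-\sum_{u\in S'}\Lambda_u^j=\sum_{f_1+\cdots+f_\nu=j}\frac{j!}{f_1!\cdots f_\nu!}\,\big[\mu_f(S)-\mu_f(S')\big]\,X^f\ .
\]
Let $p^a$ be the exact power of $p$ dividing $j$, so that $a\leq h-1$. We claim that $p^{a+2}$ divides every coefficient of $\Psi_j$. Write $\mathsf{s}(.)$ for the sum of the digits in base $p$, and note that $\mathsf{s}(j)\leq(p-1)(h-a)$.

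\medskip\noindent
{\bf CASE 1}: $\sum_i\mathsf{s}(f_i)>(p-1)(h+1)$. By Legendre's formula, the exponent of $p$ in the multinomial coefficient is $[\sum_i\mathsf{s}(f_i)-\mathsf{s}(j)]/(p-1)$. This integer exceeds $a+1$.

\medskip\noindent
{\bf CASE 2}: $\sum_i\mathsf{s}(f_i)\leq(p-1)(h+1)$. If $\tau^p=\tau$, then $\tau^{f_i}=\tau^{\mathsf{s}(f_i)}$. Iterating the digit sum, we find $e_i\leq\min(\mathsf{s}(f_i),p-1)$ such that $\mu_f=\mu_e$. By (\ref{eq_moments}), the bracket is divisible by $p^{h+1}$, hence by $p^{a+2}$.

\medskip
The claim follows, and so $\Psi_j/j\in p^2\mathbb{Z}_p[X]$ for all $j<p^h$. In the ring $\mathbb{Q}_p[X][z]/(z^{p^h})$, we have
\[
\prod_{u\in S}(1-\Lambda_uz)=\exp\Big(-\sum_{1\leq j<p^h}\frac{\Psi_j}{j}z^j\Big)\prod_{u\in S'}(1-\Lambda_uz)\ .
\]
Since $p^{2k}/k!\in p\mathbb{Z}_p$ for all $k\geq1$, the exponential has integral coefficients and is congruent to $1$ modulo $p$. It remains to reduce modulo $p$ and to substitute $X_i=\beta_i$, which sends $\Lambda_u$ to $u$.
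\end{proof}

\begin{lemma}[Small values of multilinear forms]\label{lemma_small}
Let $D$ be a nonzero polynomial over $F$ that is linear in each of $r$ blocks of variables. If the entries of $Z=(Z_1,\ldots,Z_r)$ are independent and Haar distributed on $\OO$, then
\[
\mathbb{E}\Big[q^{\{v(D(Z))-v(D)\}/2}\Big]\leq2^r\ .
\]
\end{lemma}

\begin{proof}
Let $D_i$ be the polynomial in the last $r-i$ blocks obtained by substituting $Z_1,\ldots,Z_i$. Thus $D_0=D$ and $D_r=D(Z)$. Condition on $Z_1,\ldots,Z_{i-1}$, and suppose that $D_{i-1}\neq0$.

Some coefficient of $D_i$ is a linear form in $Z_i$ whose own coefficients have minimal valuation $v(D_{i-1})$. Its value is Haar distributed on $t^{v(D_{i-1})}\OO$. Hence $D_i\neq0$ almost surely, and $v(D_i)-v(D_{i-1})\leq G$, where $\mathbb{P}[G=k]=(1-q^{-1})q^{-k}$ for $k\geq0$. We have $\mathbb{E}[q^{G/2}]=1+q^{-1/2}\leq2$, and the lemma follows by induction on $i$.
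\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax. Zeroes of polynomials over finite fields. {\it Amer. J. Math.} 86 (1964).

\bibitem{BCE} R. Balan, P. Casazza and D. Edidin. On signal reconstruction without phase. {\it Appl. Comput. Harmon. Anal.} 20 (2006).

\bibitem{BW} R. Balan and Y. Wang. Invertibility and robustness of phaseless reconstruction. {\it Appl. Comput. Harmon. Anal.} 38 (2015). arXiv:1308.4718.

\bibitem{BCMN} A. S. Bandeira, J. Cahill, D. G. Mixon and A. A. Nelson. Saving phase: injectivity and stability for phase retrieval. {\it Appl. Comput. Harmon. Anal.} 37 (2014).

\bibitem{Rand} A. S. Bandeira, D. Dmitriev, K. Lucca, P. Nizi\'c-Nikolac and A. R\"odder. Randomstrasse101: Open problems of 2025. arXiv:2603.29571.

\bibitem{BPR} P. Beelen, S. Puchinger and J. Rosenkilde. Twisted Reed--Solomon codes. {\it IEEE Trans. Inform. Theory} 68 (2022). arXiv:2107.06945.

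\bibitem{BKR} E. Ben-Sasson, S. Kopparty and J. Radhakrishnan. Subspace polynomials and limits to list decoding of Reed--Solomon codes. {\it IEEE Trans. Inform. Theory} 56 (2010).

\bibitem{Ha} C. E. H\"aggblom. Gaussian critical-threshold instability in real phase retrieval. arXiv:2609.28198.

\bibitem{Ho} W. Hoeffding. Probability inequalities for sums of bounded random variables. {\it J. Amer. Statist. Assoc.} 58 (1963).

\bibitem{LW} Y. Liu and Y. Wang. On the decay of the smallest singular value of submatrices of rectangular matrices. {\it Asian-Eur. J. Math.} 9 (2016).

\bibitem{RS} L. Rademacher and C. Shu. The smoothed complexity of Frank--Wolfe methods via conditioning of random matrices and polytopes. {\it Math. Stat. Learn.} 5 (2022).

\bibitem{Ru} P. Russell. Forms of the affine line and its additive group. {\it Pacific J. Math.} 32 (1970).

\bibitem{SU} R. Shah and J. Urschel. On the exponential rate of the condition number of Fourier submatrices and Vandermonde matrices. arXiv:2604.15135.

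\bibitem{Sh} Y. Shmalo. Extreme least singular values of Gaussian row submatrices and a phase retrieval stability problem. arXiv:2607.06249.

\bibitem{Ta} J. Tate. Genus change in inseparable extensions of function fields. {\it Proc. Amer. Math. Soc.} 3 (1952).

\bibitem{WHY} S. Wen, C. E. H\"aggblom and X. Yang. Universality of smallest singular values of random row submatrices and phase retrieval problems. arXiv:2611.06736.

\bibitem{YWS} X. Yang, S. Wen and Y. Shmalo. Extreme least singular values of random row submatrices with bounded-density subgaussian entries. arXiv:2608.07410.

\end{thebibliography}

\end{document}
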